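\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[An Amann--Zehnder theorem for saturable periodic media]{An Amann--Zehnder theorem for the integrated density of states and solitons in saturable periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J20, 35Q55, 58E05}
\keywords{Schr\"odinger equation, saturable nonlinearity, gap soliton, integrated density of states, Morse index, resonance}

\begin{document}

\begin{abstract}
We address Pankov's problem on gap solitons in periodic media with saturation. The equation has two periodic linearizations, one at zero and one at infinite amplitude. We prove that a soliton exists for almost every frequency in a gap of the first operator at which the two integrated densities of states differ, and for almost every gap frequency in the spectrum of the second operator. The theorem holds in every dimension and requires no sign, monotonicity, symmetry or smallness condition on the nonlinearity. The null set cannot be removed, and in dimension one the spectral criterion is also necessary. The proof compares Morse indices per unit volume by means of a localization estimate for the action functional.
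\end{abstract}

\maketitle

\section{Introduction}
We are concerned with localized solutions of
$$
-\Delta u+V(x)u-\lambda u=f(x,u),\quad x\in\R^N, \leqno{(E)_\lambda}
$$
where $N\ge1$ and $V\in L^\infty(\R^N)$ is real and periodic. Throughout, \emph{periodic} means $\Z^N$-periodic in $x$. If $f(x,u)=g(x,u^2)u$, then real solutions of $(E)_\lambda$ give standing waves $\psi=e^{-i\lambda t}u$ of
$$
i\psi_t=-\Delta\psi+V(x)\psi-g(x,|\psi|^2)\psi .
$$
The response of a real optical medium levels off at high intensity, so that $f$ is asymptotically linear. A standard model is
\begin{equation}\label{model}
f(x,u)=\kappa(x)\frac{u^3}{1+su^2},\qquad s>0,
\end{equation}
where the periodic coefficient $\kappa\in L^\infty(\R^N)$ is positive in focusing material and negative in defocusing material. We put $F(x,u):=\int_0^uf(x,v)\,dv$ and assume the following.
\begin{itemize}
\item[$(f1)$] $f$ is a periodic Carath\'eodory function and $|f(x,u)|\le C_f|u|$ for some constant $C_f$.
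\item[$(f2)$] $f(x,u)/u\to0$ as $u\to0$, uniformly in $x$.
\item[$(f3)$] $2F(x,u)/u^2\to W(x)$ as $|u|\to\infty$, uniformly in $x$.
\end{itemize}
The function $W$ is then bounded and periodic. The linearizations at zero and at infinity are
$$
H_0:=-\Delta+V,\qquad H_\infty:=-\Delta+V-W .
$$
Their spectra are unions of bands. Let $n_0$ and $n_\infty$ be their integrated densities of states. In a gap, the integrated density of states equals the number of bands below the gap, and this integer is called the \emph{label} of the gap. A \emph{gap soliton} is a nonzero solution $u\in H^2(\R^N)$ of $(E)_\lambda$ with $\lambda\notin\sigma(H_0)$. Such a solution is continuous and decays exponentially; see the end of the proof of Proposition \ref{p-soliton}.

Our first theorem treats frequencies that are not resonant at infinity.

\begin{theorem}\label{t-nonres}
Assume $(f1)$--$(f3)$. Then $(E)_\lambda$ has a gap soliton for almost every $\lambda\in\R\setminus(\sigma(H_0)\cup\sigma(H_\infty))$ such that
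$$
n_0(\lambda)\ne n_\infty(\lambda).
$$
\end{theorem}

At resonance no additional hypothesis is required.

\begin{theorem}\label{t-res}
Assume $(f1)$--$(f3)$. Then $(E)_\lambda$ has a gap soliton for almost every $\lambda\in\sigma(H_\infty)\setminus\sigma(H_0)$.
\end{theorem}

Thus, up to a null set, a gap frequency can fail to carry a soliton only if it lies in the gap of $H_\infty$ with the same label. For example, consider \eqref{model} with any $\kappa$ that is positive on a set of positive measure. Here $W=\kappa/s$. The form $\int\kappa v^2$ is positive definite on subspaces of $H^1_0((0,1)^N)$ of arbitrarily large dimension, so Dirichlet bracketing gives $n_\infty(\lambda)\to\infty$ as $s\to0$. Hence, for each finite gap and all sufficiently small $s$, almost every frequency in the gap carries a soliton, however strong the defocusing part of $\kappa$ may be.

The next theorem shows that both restrictions, on the labels and on a null set, are real.

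\begin{theorem}\label{t-sharp}
\begin{itemize}
\item[$(i)$] Let $V,W$ be bounded and periodic, and let $\lambda_0$ lie in gaps of $H_0$ and $H_\infty$ with the same label. If $N\ge2$, assume also that $V$ and $V-W$ are joined by a path of periodic potentials $V_s$, continuous in $L^\infty$, with $\lambda_0\notin\sigma(-\Delta+V_s)$. Then there is $f$ satisfying $(f1)$--$(f3)$ such that $(E)_\lambda$ has no nonzero bounded solution for any $\lambda$ near $\lambda_0$.
\item[$(ii)$] For $N=1$ there are a bounded periodic $V$ and a point $\lambda_0$ in a finite gap of $H_0$ with the following property. For every bounded periodic $W$ there is $f$ satisfying $(f1)$--$(f3)$ such that $(E)_{\lambda_0}$ has no gap soliton.
\end{itemize}
\end{theorem}

In dimension one this determines, up to a null set, the gap frequencies at which the pair $(H_0,H_\infty)$ forces a soliton. We do not know whether the path in $(i)$ always exists when $N\ge2$, nor whether the exceptional null set can be nonempty for the particular model \eqref{model}.

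For superlinear nonlinearities of one sign, gap solitons were obtained in \cite{KS,PP}, among other papers. In his survey \cite[Introduction and Section 7]{Pankov}, Pankov singled out existence in media with saturation as an important problem that was not well understood, and described the case of a sign-changing nonlinearity as completely open. The asymptotically linear problem has been studied by Li and Szulkin \cite{LS}, Ding and Lee \cite{DL}, Chen and Zhang \cite{CZ}, Tang \cite{Tang}, and Soares and Maia \cite{SM}. These works use linking arguments in which $F$ has one sign. A typical crossing condition there is $\inf W>\beta-\lambda$, where $\beta$ is the upper edge of the gap, and it implies $n_\infty(\lambda)>n_0(\lambda)$. Under their additional structural hypotheses these results apply to each individual frequency, which by Theorem \ref{t-sharp}$(ii)$ is impossible in our generality. The recent results for sign-changing $F$ in \cite{BB,Bieg} concern superlinear competing terms, one of which dominates the other. To our knowledge, Theorems \ref{t-nonres} and \ref{t-res} are the first general existence results for saturable periodic media that mix focusing and defocusing behavior.

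Theorem \ref{t-nonres} is an infinite-volume form of the theorem of Amann and Zehnder \cite{AZ}, which yields a nontrivial solution on a bounded domain when the Morse indices at zero and at infinity differ. A version on $\R^N$, with $\lambda$ below the essential spectrum and both indices finite, was proved by \'Cwiszewski and Kokocki \cite{CK}. In a finite gap of a periodic operator the index at zero is infinite, and the linearizations need not differ by a relatively compact operator. The classical theorem does apply on every torus of side $k$, where the indices are $n_0k^N$ and $n_\infty k^N$. But the solutions it gives may spread over the whole torus, and then they do not converge to a soliton.

We argue indirectly. Using periodic approximation \cite{PP} and the monotonicity trick of Struwe and Jeanjean \cite{Struwe,Jeanjean}, we show that the absence of solitons lets the positive and the negative disc at the origin be extended arbitrarily far. We then transplant these discs to a smaller torus of side $L$. This step is a nonlinear counterpart of the gluing in the relative index theorem of Gromov and Lawson \cite{GL}, and it costs only $o(L^N)$ in action. It follows that the minimax value of Viterbo \cite{Viterbo} on the smaller torus changes by $o(L^N)$ over a fixed interval of frequencies. If the labels differ, however, this value is attained at critical points with mass of order $L^N$, so it changes by an amount of order $L^N$.

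Section 2 collects spectral facts, and Section 3 constructs the discs. The localization estimate is proved in Section 4, and the variation of the minimax value is estimated in Section 5. The three theorems are proved in Section 6. The Appendix states the results from critical point theory that we use.

\section{Properties of the Schr\"odinger operator on tori}
Let $\T_k:=\R^N/k\Z^N$ for integers $k\ge1$. All functions are real, and $\|\cdot\|$ is the $L^2$ norm on the torus in question. Let $U$ be bounded and periodic. By Floquet theory \cite{Kuchment}, the eigenvalues of $-\Delta+U$ on $\T_k$ are the values of the band functions at $k^N$ quasimomenta. They therefore belong to the spectrum on $\R^N$, and exactly $nk^N$ of them lie below a gap with label $n$.

For $R\ge1$, let $X_{k,R}$ be spanned by the eigenfunctions of $-\Delta$ on $\T_k$ with eigenvalues at most $R^2$. Let $\Pi_{k,R}$ be the orthogonal projection onto this translation invariant space. Then
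\begin{equation}\label{fourier}
\|w-\Pi_{k,R}w\|\le R^{-1}\|\nabla w\|,\qquad \|\nabla\Pi_{k,R}w\|\le R\|w\|,\qquad \sum_je_j(x)^2\le(R+1)^N,
\end{equation}
where $(e_j)$ is any orthonormal basis of $X_{k,R}$. Indeed, the last sum is the constant $k^{-N}\dim X_{k,R}$. By the \emph{compression} of an operator $H$ we mean $\Pi_{k,R}H|_{X_{k,R}}$.

\begin{lemma}\label{l-galerkin}
Let $I$ be a compact interval in a gap of $-\Delta+U$ with label $n$. There are $\eta,R_0>0$ such that, for all $k\ge1$ and $R\ge R_0$, the compression of $-\Delta+U$ has no eigenvalue at distance $\le\eta$ from $I$ and has exactly $nk^N$ eigenvalues below $I$.
\end{lemma}
\begin{proof}
Write $I=[\alpha,\beta]$ and choose $\eta$ so that $[\alpha-3\eta,\beta+\eta]$ lies in the gap. By the min-max principle, the compression has at most $nk^N$ eigenvalues in $(-\infty,\beta+\eta]$. Let $q$ be the quadratic form of $-\Delta+U$ and let $M:=\|U\|_\infty$. For $v=\Pi_{k,R}u$ we have
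$$
q(u)\ge q(v)-\eta\|v\|^2+(R^2-M-M^2/\eta)\|u-v\|^2 .
$$
Choose $R_0$ so that the last coefficient is at least $\alpha-3\eta$. Then $q(u)<(\alpha-3\eta)\|u\|^2$ implies $q(v)<(\alpha-2\eta)\|v\|^2$, and in particular $v\neq0$. Applying this to the span of the first $nk^N$ eigenfunctions, we find $nk^N$ eigenvalues of the compression below $\alpha-2\eta$.
\end{proof}

The action functional on $H^1(\T_k)$ is
$$
J_\lambda(u):=\frac12\int_{\T_k}\big(|\nabla u|^2+(V-\lambda)u^2\big)\,dx-\int_{\T_k}F(x,u)\,dx .
$$
It is of class $C^1$. By $(f1)$, uniformly in $k$ and in bounded sets of $\lambda$,
\begin{equation}\label{basic}
\|\nabla u\|^2\le2J_\lambda(u)+C\|u\|^2,\qquad|J_\lambda(u)|\le C\|u\|_{H^1}^2 .
\end{equation}
For a fixed frequency $\nu$ we shall work with the difference
$$
D_k(m,d):=J_\nu(m+d)-J_\nu(m-d),\qquad m,d\in H^1(\T_k).
$$

\begin{lemma}\label{l-proj}
Let $\Pi=\Pi_{k,R}$. With $C$ independent of $k$ and $R$,
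\begin{align*}
|D_k(\Pi m,d)-D_k(m,d)|&\le CR^{-1}\big(\|m\|_{H^1}^2+\|d\|^2\big)&&\text{if }d\in X_{k,R},\\
|D_k(m,\Pi d)-D_k(m,d)|&\le CR^{-1}\big(\|m\|^2+\|d\|_{H^1}^2\big)&&\text{if }m\in X_{k,R}.
\end{align*}
\end{lemma}
\begin{proof}
Write $J_\nu(u)=\frac12\|\nabla u\|^2+P(u)$. By $(f1)$, $|P(u)-P(v)|\le C\|u-v\|(\|u\|+\|v\|)$. Moreover,
$$
D_k(m,d)=2\int\nabla m\cdot\nabla d+P(m+d)-P(m-d).
$$
In both cases the projection leaves the gradient term unchanged, and \eqref{fourier} gives the result.
\end{proof}

\section{Minimax levels at the origin}\label{s-levels}
Fix a compact interval $I$ in a gap of $H_0$. Put $E_k:=X_{k,k}$, with the $H^1$ norm, and $\Pi_k:=\Pi_{k,k}$. For large $k$, Lemma \ref{l-galerkin} splits $E_k=E_k^+\oplus E_k^-$ into the spectral subspaces of the compression of $H_0$ above and below $I$. On $E_k^\pm$ the form $\pm\langle(H_0-\lambda)u,u\rangle$ dominates $\eta\|u\|^2$, and hence a multiple of $\|u\|_{H^1}^2$, uniformly in $k$ and $\lambda\in I$. Let $p:=2+2/N$. By $(f1)$ and $(f2)$, for every $\ve>0$,
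\begin{equation}\label{small}
|f(x,u)|\le\ve|u|+C(\ve)|u|^{p-1}.
\end{equation}
The Sobolev constant of $H^1(\T_k)\subset L^p(\T_k)$ is bounded in $k$. Therefore there are $r,c_0>0$, independent of $k$ and $\lambda\in I$, such that
\begin{equation}\label{local}
\pm J_\lambda(u)\ge c_0r^{-2}\|u\|_{H^1}^2\quad\text{on}\quad B_k^\pm:=\{u\in E_k^\pm:\|u\|_{H^1}\le r\}.
\end{equation}

Let $\Gamma_k^\pm(\lambda)$ consist of the continuous maps $h:B_k^\pm\to E_k$ that agree with the inclusion near $0$ and satisfy $\pm J_\lambda(h(z))>0$ for $z\ne0$. Define
$$
c_k^\pm(\lambda):=\sup_{h\in\Gamma_k^\pm(\lambda)}\ \min_{z\in\partial B_k^\pm}\ \pm J_\lambda(h(z))\in[c_0,\infty],
$$
with $c_k^-=\infty$ if $E_k^-=\{0\}$. The lower bound follows from \eqref{local}. For $t>0$ we have
\begin{equation}\label{shift}
\pm J_\lambda(u)=\pm J_{\lambda\pm t}(u)+\tfrac t2\|u\|^2 ,
\end{equation}
so $\Gamma_k^\pm(\lambda\pm t)\subset\Gamma_k^\pm(\lambda)$. Thus $c_k^+$ is nonincreasing and $c_k^-$ is nondecreasing. By Helly's theorem there is a sequence of integers $k\to\infty$ along which $c_k^\pm$ converge pointwise on $I$ to monotone functions $c^\pm:I\to[c_0,\infty]$. From now on $k$ belongs to this sequence. The set
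$$
I_\infty:=\{\lambda\in I:c^+(\lambda)=c^-(\lambda)=\infty\}
$$
is an interval, possibly empty.

\begin{proposition}\label{p-soliton}
For almost every $\lambda\in I\setminus I_\infty$, the equation $(E)_\lambda$ has a gap soliton.
\end{proposition}
\begin{proof}
Fix a sign and write $c=c^\pm$, $c_k=c_k^\pm$. Almost every point of the interval $\{c<\infty\}$ is an interior point at which $c$ is differentiable. Let $\lambda$ be such a point, let $K>|c'(\lambda)|$, and put $\Phi:=\pm J_\lambda|_{E_k}$.

Take a small $t>0$ and set $\ve:=Kt$, so that $2\ve<c_0$. For large $k$ we have $c_k(\lambda\pm t)>c_k(\lambda)-\ve$. Choose $h\in\Gamma_k^\pm(\lambda\pm t)$ with $\pm J_{\lambda\pm t}\circ h\ge c_k(\lambda)-\ve$ on $\partial B_k^\pm$, and let
$$
A:=\{u\in h(\partial B_k^\pm):\Phi(u)\le c_k(\lambda)+\ve\}.
$$
By \eqref{shift}, on $A$ we have $\Phi\ge c_k(\lambda)-\ve$ and $\|u\|^2\le4K$. By \eqref{basic}, $A$ is bounded in $H^1$ independently of $t$ and of large $k$.

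We claim that there is $u\in E_k$ with
$$
\operatorname{dist}(u,A)\le2,\qquad|\Phi(u)-c_k(\lambda)|\le2\ve,\qquad\|\Phi'(u)\|<8\ve .
$$
Otherwise Lemma \ref{l-deform} gives a map $\mathcal D$ that does not decrease $\Phi$, is the identity near $0$, and raises $\Phi$ to at least $c_k(\lambda)+\ve$ on $A$. Then $\mathcal D\circ h\in\Gamma_k^\pm(\lambda)$ and $\Phi\circ\mathcal D\circ h\ge c_k(\lambda)+\ve$ on $\partial B_k^\pm$. This contradicts the definition of $c_k(\lambda)$.

Letting $t\to0$, we obtain $k_j\to\infty$ and $u_j\in E_{k_j}$, bounded in $H^1(\T_{k_j})$, such that $J_\lambda(u_j)\to\pm c(\lambda)\ne0$ and $\|(J_\lambda|_{E_{k_j}})'(u_j)\|\to0$. Consequently
$$
\int_{\T_{k_j}}\big(\tfrac12f(x,u_j)u_j-F(x,u_j)\big)\,dx\to\pm c(\lambda),
$$
and \eqref{small} shows that $\liminf\|u_j\|_{L^p}>0$. Summing the Sobolev inequality over the unit lattice cubes $Q$ gives
$$
\|u_j\|_{L^p}^p\le C\max_Q\|u_j\|_{L^p(Q)}^{p-2}\,\|u_j\|_{H^1}^2 .
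$$
After lattice translations and passage to a subsequence, $u_j$ therefore converges weakly in $H^1_{\rm loc}(\R^N)$ and strongly in $L^p_{\rm loc}(\R^N)$ to a nonzero $u\in H^1(\R^N)$.

Regard $\psi\in C_c^\infty(\R^N)$ as a function on $\T_{k_j}$ for large $j$. Then $J_\lambda'(u_j)\Pi_{k_j}\psi\to0$. The gradient term in $J_\lambda'(u_j)(\psi-\Pi_{k_j}\psi)$ vanishes, and the other terms are $O(k_j^{-1})$ by \eqref{fourier}. Hence $u$ solves $(E)_\lambda$ weakly, and $u\in H^2(\R^N)$ by $(f1)$.

Finally, any nonzero $H^2$ solution $u$ is an eigenfunction of $H_0-f(x,u)/u$, where the quotient is bounded and is set equal to $0$ on $\{u=0\}$. So $u$ is continuous and tends to zero at infinity. By $(f2)$ the quotient also tends to zero, so $\lambda$ is a discrete eigenvalue and $u$ decays exponentially; see \cite[Section C.3]{Simon}.
\end{proof}

It remains to understand the interior of $I_\infty$. Put $B_k:=B_k^+\times B_k^-$.

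\begin{proposition}\label{p-discs}
Let $\nu$ be an interior point of $I_\infty$. There is $\delta\in(0,1]$ with the following property. For every $T>0$ and all sufficiently large $k$, there are continuous maps $m,d:B_k\to E_k$ such that
\begin{itemize}
\item[$(a)$] $D_k(m(z),d(z))\ge\delta\big(\|m(z)\|_{H^1}^2+\|d(z)\|_{H^1}^2\big)$ for $z\in B_k$;
\item[$(b)$] $\|m(z)\|_{H^1}^2+\|d(z)\|_{H^1}^2\ge T$ for $z\in\partial B_k$;
\item[$(c)$] near $0$, $m$ is linear and $d$ is a linear isomorphism, and $d(z)\ne0$ for $z\ne0$.
\end{itemize}
\end{proposition}
\begin{proof}
Fix $t>0$ with $\nu\pm t\in I_\infty$, and take $h^\pm\in\Gamma_k^\pm(\nu\pm t)$. By \eqref{shift}, $\pm J_\nu(h^\pm)\ge\frac t2\|h^\pm\|^2$. Together with \eqref{basic}, this gives $\pm J_\nu(h^\pm)\ge\delta\|h^\pm\|_{H^1}^2$, where $\delta\in(0,1]$ is independent of $k$ and $h^\pm$. Since $c_k^\pm(\nu\pm t)\to\infty$, the second inequality in \eqref{basic} allows us, for large $k$, to choose $h^\pm$ with $\|h^\pm\|_{H^1}^2\ge2T$ on $\partial B_k^\pm$. For $z=(z^+,z^-)$ set
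$$
m(z):=\tfrac12\big(h^+(z^+)+h^-(z^-)\big),\qquad d(z):=\tfrac12\big(h^+(z^+)-h^-(z^-)\big).
$$
The parallelogram identity gives $(a)$ and $(b)$. Near $0$ we have $m(z)=\frac12(z^++z^-)$ and $d(z)=\frac12(z^+-z^-)$. If $d(z)=0$, then $m(z)=0$ by $(a)$. Hence $h^\pm(z^\pm)=0$, which forces $z=0$.
\end{proof}

\section{A localization estimate for the action}\label{s-loc}
Let $G(x,u):=F(x,u)-\frac12W(x)u^2$. By $(f1)$ and $(f3)$, for every $\ve>0$ there is $C_\ve$ such that $|G(x,u)|\le\ve u^2+C_\ve$. Denoting by $a_\lambda$ the bilinear form of $H_\infty-\lambda$, we have
\begin{gather}
D_k(m,d)=2a_\nu(m,d)-\int_{\T_k}\big(G(x,m+d)-G(x,m-d)\big)\,dx,\label{D-form}\\
|G(x,m+d)-G(x,m-d)|\le2\ve(m^2+d^2)+2C_\ve .\label{G-bound}
\end{gather}

In the rest of this section $\nu\notin\sigma(H_\infty)$. Let $k\ge L\ge16$ be integers. We regard the cube $(0,L)^N$ as a subset of both $\T_L$ and $\T_k$; by periodicity, the coefficients of the equation agree on the two copies. Choose $\zeta\in C_c^\infty((0,L)^N)$ with values in $[0,1]$, equal to $1$ on $[\sqrt L,L-\sqrt L]^N$, and satisfying $|\nabla\zeta|+|\Delta\zeta|\le CL^{-1/2}$. Put
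$$
\chi:=\sin(\pi\zeta/2),\qquad\tilde\chi:=\cos(\pi\zeta/2).
$$
Multiplication by $\chi$ carries functions from either torus to the other. For $m\in H^1(\T_k)$ and $\varphi\in H^1(\T_L)$ define
$$
w(m,\varphi):=\chi m+\tilde\chi\,(H_\infty-\nu)^{-1}(\tilde\chi\varphi)\in H^1(\T_L),
$$
where the resolvent is taken on $\T_L$. It is bounded from $L^2$ to $H^1$ uniformly in $L$, so
\begin{equation}\label{w-bound}
\|w(m,\varphi)\|_{H^1}^2\le C\big(\|m\|_{H^1}^2+\|\varphi\|^2\big).
\end{equation}

\begin{proposition}\label{p-loc}
There is $C$, independent of $\ve$, $L$ and $k$, such that
$$
D_L(w(m,\varphi),\varphi)\ge D_k(m,\chi\varphi)+2\|\tilde\chi\varphi\|^2-C\big(\ve+L^{-1/2}\big)\big(\|m\|_{H^1}^2+\|\varphi\|^2\big)-\rho_L ,
$$
where $\rho_L:=8NC_\ve L^{N-1/2}$.
\end{proposition}
\begin{proof}
Write $w=w(m,\varphi)$ and $Y=\|m\|_{H^1}^2+\|\varphi\|^2$. For smooth $\psi$, integration by parts gives
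$$
a_\nu(\psi v,\varphi)-a_\nu(v,\psi\varphi)=-\int\varphi\,(2\nabla\psi\cdot\nabla v+v\Delta\psi)\,dx .
$$
We use this with $(\psi,v)=(\chi,m)$, in which case all integrals are over the common cube. We also use it with $(\psi,v)=(\tilde\chi,(H_\infty-\nu)^{-1}(\tilde\chi\varphi))$, in which case $a_\nu(v,\tilde\chi\varphi)=\|\tilde\chi\varphi\|^2$. Adding the two identities yields
$$
\big|a_\nu(w,\varphi)-a_\nu(m,\chi\varphi)-\|\tilde\chi\varphi\|^2\big|\le CL^{-1/2}Y .
$$

Now compare the integrals in \eqref{D-form} for $D_L(w,\varphi)$ and $D_k(m,\chi\varphi)$. On $[\sqrt L,L-\sqrt L]^N$ we have $w=m$ and $\chi\varphi=\varphi$, so the integrands coincide. On $\T_k\setminus(0,L)^N$ the second integrand vanishes. The remaining shell has measure at most $2NL^{N-1/2}$. By \eqref{G-bound} and \eqref{w-bound}, the two integrals over it contribute at most $C\ve Y+\rho_L$.
\end{proof}

\section{Estimates for the minimax value at infinity}
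In this section we use the hypothesis on the labels. We first approximate $F$ by a smooth function.

\begin{lemma}\label{l-smooth}
For every $\ve>0$ there are $0<s_0<s_1$ and a periodic function $\tilde F(x,u)$, measurable in $x$ and smooth in $u$, such that
$$
|F-\tilde F|\le\ve u^2,\qquad\tilde F=0\ \text{ for }|u|\le s_0,\qquad\tilde F=\tfrac12Wu^2\ \text{ for }|u|\ge s_1,
$$
and $\partial_u^j\tilde F$ is bounded for each $j\ge2$.
\end{lemma}
\begin{proof}
The bounded function $b:=F/u^2$ satisfies $|\partial_ub|\le2C_f/|u|$ and tends to $0$ as $u\to0$. It is thus uniformly continuous in $u$, uniformly in $x$. Replace $b$ by $0$ for small $|u|$ and by $W/2$ for large $|u|$, changing it by at most $\ve/2$. Mollify the result in $u$ on a sufficiently small scale, and multiply by $u^2$.
\end{proof}

The minimax value $\gamma(S)$ of a function $S$ that is quadratic at infinity, and its properties (M1)--(M4), are recalled in the Appendix.

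\begin{proposition}\label{p-drop}
Let $\nu\notin\sigma(H_0)\cup\sigma(H_\infty)$ and $n_0(\nu)\ne n_\infty(\nu)$. There are $\tau_0,R_0>0$ such that, for all $\ve>0$, $\tau\in(0,\tau_0]$ and $R\ge R_0$, there is $\theta>0$ with the following property. For every $L$ one can find $g\in C_c^\infty(X_{L,R})$ such that the functions
$$
S_\lambda(\xi):=\tfrac12a_\lambda(\xi,\xi)+g(\xi),\qquad\xi\in X_{L,R},\quad|\lambda-\nu|\le\tau,
$$
are quadratic at infinity and satisfy
\begin{gather}
|S_\lambda(\xi)-J_\lambda(\xi)|\le2\ve\|\xi\|^2,\label{S-close}\\
\gamma(S_{\nu-\tau})-\gamma(S_{\nu+\tau})\ge\tau\theta L^N .\label{drop}
\end{gather}
\end{proposition}
\begin{proof}
Choose $\tau_0$ so that $[\nu-\tau_0,\nu+\tau_0]$ lies in gaps of both operators. Let $\eta$ and $R_0$ be valid in Lemma \ref{l-galerkin} for both. Write $X=X_{L,R}$, with the $L^2$ norm, and $n_0=n_0(\nu)$, $n_\infty=n_\infty(\nu)$. The form $a_\lambda$ is nondegenerate on $X$ and has index $n_\infty L^N$.

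Take $\tilde F$ from Lemma \ref{l-smooth}. The function $\tilde G:=\tilde F-\frac12Wu^2$ is bounded, say by $M$. Let $\zeta_1\in C_c^\infty(X)$ have values in $[0,1]$ and equal $1$ where $\|\xi\|^2\le L^N\max\{2,M/\ve\}$. Define
$$
g(\xi):=-\zeta_1(\xi)\int_{\T_L}\tilde G(x,\xi)\,dx .
$$
Then $|S_\lambda-J_\lambda|\le\ve\|\xi\|^2+(1-\zeta_1)ML^N\le2\ve\|\xi\|^2$, which is \eqref{S-close}.

\emph{Step 1. There is $\theta\in(0,1]$, independent of $L$, such that the Hessian of $S_\lambda$ at $\xi$ does not have index $n_\infty L^N$ when $\|\xi\|^2\le\theta L^N$.}
At such a point the Hessian is $A-Z$, where $A$ is the compression of $H_0-\lambda$ and $Z$ is the compression of multiplication by $\tilde F_{uu}(x,\xi(x))$. The operator $A$ has index $n_0L^N$ and no eigenvalue in $[-\eta,\eta]$. Let $K:=\sup|\tilde F_{uu}|$. By \eqref{fourier} and Chebyshev's inequality, the Hilbert--Schmidt norm of $Z$ satisfies
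$$
\|Z\|_{HS}^2\le\sum_j\int_{\T_L}\tilde F_{uu}(x,\xi)^2e_j^2\,dx\le(R+1)^NK^2\,\big|\{|\xi|>s_0\}\big|\le(R+1)^NK^2s_0^{-2}\theta L^N .
$$
Choose $\theta$ so that the right-hand side is less than $\eta^2L^N$. Then $Z=Z_1+Z_2$ with symmetric $Z_1,Z_2$ such that $\|Z_1\|\le\eta$ and $\operatorname{rank}Z_2<L^N$. The index of $A-Z_1$ is $n_0L^N$, so the index of $A-Z$ differs from $n_0L^N$ by less than $L^N$. Since $n_0$ and $n_\infty$ are distinct integers, the claim follows.

\emph{Step 2. Perturbation to Morse functions.}
Let $\mathcal B\subset X$ be a closed ball centered at $0$ that contains $\operatorname{supp}\zeta_1$ in its interior. Let $\zeta_2\in C_c^\infty(X)$ equal $1$ on $\mathcal B$, and for $\ell\in X$ put
$$
S_{\lambda,\ell}(\xi):=S_\lambda(\xi)-\zeta_2(\xi)\langle\ell,\xi\rangle .
$$
For small $\ell$, all critical points of $S_{\lambda,\ell}$ lie in the interior of $\mathcal B$. There they solve $\nabla S_\lambda(\xi)=\ell$, and their Hessian is that of $S_\lambda$. By the theorems of Sard and Fubini, for almost every small $\ell$ the function $S_{\lambda,\ell}$ is Morse for almost every $\lambda$. Fix such an $\ell$ and put $\gamma_\ell(\lambda):=\gamma(S_{\lambda,\ell})$.

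The function $\gamma_\ell$ is Lipschitz. Indeed, let $A_\lambda$ be the compression of $H_\infty-\lambda$. The substitution $\xi\mapsto|A_\lambda|^{-1/2}\xi$ makes the quadratic part independent of $\lambda$. The compactly supported part then depends on $\lambda$ in a Lipschitz way in the supremum norm, and (M1) and (M2) apply.

\emph{Step 3. The derivative of $\gamma_\ell$.}
Suppose that $S_{\lambda_*,\ell}$ is Morse and that $\gamma_\ell$ is differentiable at $\lambda_*$. For $\lambda$ near $\lambda_*$, the critical points form finitely many smooth branches $\xi_i(\lambda)$ of constant index. By (M1), there are a branch of index $n_\infty L^N$ and a sequence $\lambda_j\to\lambda_*$, $\lambda_j\ne\lambda_*$, with $\gamma_\ell(\lambda_j)=S_{\lambda_j,\ell}(\xi_i(\lambda_j))$. By continuity this equality also holds at $\lambda_*$. Hence, by Step 1,
$$
\gamma_\ell'(\lambda_*)=\frac{d}{d\lambda}S_{\lambda,\ell}(\xi_i(\lambda))\Big|_{\lambda=\lambda_*}=-\tfrac12\|\xi_i(\lambda_*)\|^2\le-\tfrac12\theta L^N .
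$$
This holds for almost every $\lambda_*$. Integrating over $[\nu-\tau,\nu+\tau]$ and letting $\ell\to0$, with the help of (M2), gives \eqref{drop}.
\end{proof}

\section{Proofs of the main results}
Let $I$ and $I_\infty$ be as in Section \ref{s-levels}.

\subsection{The nonresonant case}

\begin{proposition}\label{p-nonres}
If $\nu$ is an interior point of $I_\infty$ and $\nu\notin\sigma(H_\infty)$, then $n_0(\nu)=n_\infty(\nu)$.
\end{proposition}
\begin{proof}
Suppose that the labels differ, and let $\delta$ be given by Proposition \ref{p-discs}. We use parameters $\ve,\tau,R,L,T,k$, which will be fixed in this order. Let $m,d$ be the maps from Proposition \ref{p-discs} and $S_\lambda$ the functions from Proposition \ref{p-drop}. Write $X=X_{L,R}$ and $\Pi=\Pi_{L,R}$. For $(\xi_+,\xi_-)\in X\times X$ put $y:=\frac12(\xi_++\xi_-)$ and $\varphi:=\frac12(\xi_+-\xi_-)$. Define
\begin{align*}
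\Theta(\xi_+,\xi_-)&:=S_{\nu+\tau}(\xi_+)-S_{\nu-\tau}(\xi_-),\\
\Psi(z,\xi_+,\xi_-)&:=\big(d(z)-\Pi_k(\chi\varphi),\ y-\Pi\,w(m(z),\varphi)\big)\in E_k\times X,\qquad z\in B_k .
\end{align*}

\emph{Step 1. An estimate at the zeros of $\Psi$.}
Suppose that $\Psi(z,\xi_+,\xi_-)=0$. Abbreviate $m=m(z)$, $d=d(z)$, $w=w(m,\varphi)$ and $Y=\|m\|_{H^1}^2+\|\varphi\|^2$. The constants $C$ below are independent of all six parameters. By \eqref{fourier},
\begin{equation}\label{d-bound}
\|d\|_{H^1}\le\|\chi\varphi\|_{H^1}\le CR\|\varphi\|,\qquad\|d\|^2\ge\|\chi\varphi\|^2-CR^2k^{-2}\|\varphi\|^2 .
\end{equation}
Lemma \ref{l-proj} on $\T_k$, Proposition \ref{p-discs}$(a)$ and the identity $\chi^2+\tilde\chi^2=1$ give
$$
D_k(m,\chi\varphi)+2\|\tilde\chi\varphi\|^2\ge D_k(m,d)+2\|\tilde\chi\varphi\|^2-CR^2k^{-1}Y\ge(\delta-CR^2k^{-1})Y .
$$
Since $y=\Pi w$, Lemma \ref{l-proj} on $\T_L$ and \eqref{w-bound} give
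$$
D_L(y,\varphi)\ge D_L(w,\varphi)-CR^{-1}Y .
$$
Also $\|\xi_+\|^2+\|\xi_-\|^2\le CY$ by \eqref{w-bound}, so \eqref{S-close} implies
$$
\Theta(\xi_+,\xi_-)\ge D_L(y,\varphi)-C(\ve+\tau)Y .
$$
Combining these three inequalities with Proposition \ref{p-loc}, we obtain a constant $C_*$ such that
\begin{equation}\label{main-est}
\Theta(\xi_+,\xi_-)\ge\Big(\delta-C_*\big(\ve+\tau+R^{-1}+L^{-1/2}+R^2k^{-1}\big)\Big)Y-\rho_L .
\end{equation}

\emph{Step 2. Choice of the parameters.}
Fix $\ve$, $\tau\le\tau_0$ and $R\ge R_0$ with $C_*(\ve+\tau+R^{-1})\le\delta/4$. This determines $C_\ve$ and $\theta$. Since $\rho_L=o(L^N)$, we can fix $L$ with $C_*L^{-1/2}\le\delta/8$ and $\rho_L<\tau\theta L^N$. By (M3) and \eqref{drop},
$$
\gamma(\Theta)=\gamma(S_{\nu+\tau})-\gamma(S_{\nu-\tau})<-\rho_L .
$$
Fix $a$ with $\gamma(\Theta)<a<-\rho_L$, and $b>|a|$ so large that (M4) applies to $\Theta$.

If $C_*R^2k^{-1}\le\delta/8$, then \eqref{main-est} gives $\Theta\ge\frac\delta2Y-\rho_L$ at every zero of $\Psi$. In particular $\Theta>a$ there. If moreover $z\in\partial B_k$, then $T\le CR^2Y$ by Proposition \ref{p-discs}$(b)$ and \eqref{d-bound}. Fix $T$ so large that this forces $\Theta>b$. Finally, fix $k\ge L$ with $C_*R^2k^{-1}\le\delta/8$ for which Proposition \ref{p-discs} applies.

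\emph{Step 3. The topological contradiction.}
Write $\Theta^c:=\{\Theta\le c\}$. By Step 2, $\Psi$ is a map of pairs
$$
\Psi:\big(B_k\times\Theta^b,\ (\partial B_k\times\Theta^b)\cup(B_k\times\Theta^a)\big)\to\big(E_k\times X,\ (E_k\times X)\setminus\{0\}\big).
$$
On the diagonal, $\Theta(y,y)=-\tau\|y\|^2$. The disc $\Lambda:=\{(y,y):\tau\|y\|^2\le b\}$ therefore defines a class in $H_{\dim X}(\Theta^b,\Theta^{-b};\Z_2)$. By (M4), its image $[\Lambda]$ in $H_{\dim X}(\Theta^b,\Theta^a;\Z_2)$ is zero. Hence $\Psi_*([B_k]\times[\Lambda])=0$. By naturality of the cross product, the restriction of $\Psi$ to $B_k\times\Lambda$ has degree $0$ modulo $2$. But this restriction is
$$
(z,y)\mapsto\big(d(z),\ y-\Pi(\chi m(z))\big).
$$
By Proposition \ref{p-discs}$(c)$, it vanishes only at the origin and is a linear isomorphism near the origin. Its degree is thus $1$ modulo $2$, a contradiction.
\end{proof}

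\begin{proof}[Proof of Theorem \ref{t-nonres}]
The complement of $\sigma(H_0)$ is a countable union of compact intervals $I$. In each of them, Proposition \ref{p-nonres} shows that at most two points of the interval $I_\infty$ satisfy the hypotheses of the theorem. The conclusion follows from Proposition \ref{p-soliton}.
\end{proof}

\subsection{The resonant case}

\begin{proposition}\label{p-res}
No interior point of $I_\infty$ belongs to $\sigma(H_\infty)$.
\end{proposition}
\begin{proof}
Suppose that $\nu\in\sigma(H_\infty)$ is an interior point. Take $\delta$ from Proposition \ref{p-discs} and put $\ve:=\delta/24$. By Weyl's criterion there is $e\in C_c^\infty(\R^N)$ with $\|e\|=1$ and $\|(H_\infty-\nu)e\|\le\ve$. Fix $T>4\delta^{-1}C_\ve|\operatorname{supp}e|$. For large $k$, regard $e$ as a function on $\T_k$, and let $m,d$ be the maps from Proposition \ref{p-discs}.

Assume that $d(z)=t\,\Pi_ke$ for some $z\in B_k$ and $t\ge0$, and write $m=m(z)$, $d=d(z)$. For large $k$ we have $\|\Pi_ke\|^2\ge\frac12$, so $t^2\le2\|d\|^2$. The integrand in \eqref{D-form} for $D_k(m,te)$ is supported in $\operatorname{supp}e$. Therefore, by \eqref{G-bound},
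$$
D_k(m,te)\le3\ve(\|m\|^2+t^2)+2C_\ve|\operatorname{supp}e|\le\tfrac\delta4(\|m\|^2+\|d\|^2)+2C_\ve|\operatorname{supp}e| .
$$
By Lemma \ref{l-proj}, $D_k(m,d)\le D_k(m,te)+\frac\delta4(\|m\|^2+\|d\|^2)$ for all large $k$, independently of $z$ and $t$. Proposition \ref{p-discs}$(a)$ now yields
$$
\|m\|_{H^1}^2+\|d\|_{H^1}^2\le4\delta^{-1}C_\ve|\operatorname{supp}e|<T .
$$
By $(b)$, the ray $\{t\,\Pi_ke:t\ge0\}$ does not meet $d(\partial B_k)$. By $(c)$, the degree of $d$ at $0$ is $\pm1$, so the degree is nonzero along the whole ray. The compact set $d(B_k)$ then contains an unbounded ray, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-res}]
By Proposition \ref{p-res}, for each $I$ the set $I_\infty\cap\sigma(H_\infty)$ has at most two points. Apply Proposition \ref{p-soliton} and exhaust the complement of $\sigma(H_0)$ as before.
\end{proof}

\subsection{Sharpness of the criteria}

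\begin{proof}[Proof of Theorem \ref{t-sharp}$(i)$]
We first show that the path exists when $N=1$. Let $n$ be the common label, and let $\mathcal O_n$ be the set of $U\in L^2(\R/\Z)$ for which $\lambda_0$ lies in the $n$-th gap of $-d^2/dx^2+U$. The gap edges depend continuously on $U$, so $\mathcal O_n$ is open. The set $\mathcal O_0$ is convex.

For $n\ge1$ we use a theorem of Korotyaev \cite{Korotyaev}: there is a homeomorphism $q\mapsto(g_j)_{j\ge1}$ from the mean-zero potentials in $L^2(\R/\Z)$ onto $\ell^2(\mathbb N;\R^2)$ such that $g_j\ne0$ exactly when the $j$-th gap is open. The mean-zero potentials $q$ with open $n$-th gap thus form a path connected set. For each such $q$, the constants $c$ with $q+c\in\mathcal O_n$ fill an open interval whose endpoints depend continuously on $q$. Hence $\mathcal O_n$ is open and connected. Since bounded potentials are dense, $V$ and $V-W$ can be joined in $\mathcal O_n$ by a polygonal path with bounded vertices.

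Now let $N$ be arbitrary, and let $(V_s)_{0\le s\le1}$ be a path from $V$ to $V-W$ as in the statement. We may take it to be polygonal, hence Lipschitz in $L^\infty$. By the theorem of Hempel and Voigt \cite{HV}, the spectrum of a Schr\"odinger operator with bounded potential is the same in $L^1$ and in $L^2$. We pass from $L^1$ to $L^\infty$ by duality, as in \cite[Sections 3 and 4]{CK}, and obtain
\begin{equation}\label{sup}
\|u\|_\infty\le K\|(-\Delta+V_s-\lambda_0)u\|_\infty\qquad\text{whenever }u,\Delta u\in L^\infty(\R^N).
\end{equation}
This estimate is stable under small bounded changes of the potential, so by compactness $K$ can be taken independent of $s$.

For $j\ge1$ put
$$
s_j(u):=\min\{1,j^{-1}\log^+|u|\},\qquad f(x,u):=\big(V(x)-V_{s_j(u)}(x)\big)u .
$$
Then $f=0$ for $|u|\le1$ and $f=Wu$ for $|u|\ge e^j$, so $(f1)$--$(f3)$ hold. Let $u$ be a bounded solution of $(E)_\lambda$ with $M:=\|u\|_\infty>0$, and let $s:=s_j(M)$. Then
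$$
(-\Delta+V_s-\lambda_0)u=(V_s-V_{s_j(u)})u+(\lambda-\lambda_0)u .
$$
Moreover, $|s-s_j(u)|\,|u|\le j^{-1}|u|\log(M/|u|)\le M/j$. Hence \eqref{sup} gives $M\le K(Cj^{-1}+|\lambda-\lambda_0|)M$, with $C$ the Lipschitz constant of the path. This is impossible if $j$ is large and $\lambda$ is close to $\lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sharp}$(ii)$]
We insert linear layers into the autonomous cubic--quintic equation at the frequency where its soliton degenerates into a front. Let $\lambda_0=-1$. Call the intervals $[j,j+\frac12)$, $j\in\Z$, \emph{active}, and the complementary intervals \emph{passive}. Define
$$
\begin{array}{lll}
V=0,& f_0(x,u)=4u^3-3u^5&\text{on active intervals},\\[2pt]
V=-1-4\pi^2,& f_0(x,u)=0&\text{on passive intervals}.
\end{array}
$$
On a passive interval the equation is $u''=-4\pi^2u$, and crossing the interval changes $(u,u')$ into $-(u,u')$. The monodromy matrix of $H_0-\lambda_0$ therefore has trace $-2\cosh\frac12<-2$, so $\lambda_0$ lies in a finite gap.

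Given $W$, let $f=f_0$ for $|u|\le2$ and $f=Wu$ for $|u|\ge3$, with linear interpolation in between. Conditions $(f1)$--$(f3)$ hold. Suppose that $u$ is a gap soliton, and let $(-\infty,x_*)$ be the maximal half-line on which $|u|<2$. Delete the passive intervals from this half-line and change the sign of $u$ on every other active interval. We obtain a nonzero solution of
$$
v''=v-4v^3+3v^5
$$
with $(v,v')\to0$ at $-\infty$. Conservation of energy gives $v'^2=v^2(1-v^2)^2$, so $v$ follows a heteroclinic orbit from $0$ to $\pm1$. Thus, to the left of $x_*$, we have $|u|,|u'|<1$ on active intervals and $|u|^2\le1+(2\pi)^{-2}$ on passive ones. It follows that $x_*=\infty$. Then $|u(j)|\to1$ as $j\to\infty$, contradicting $u\in H^2(\R)$.
\end{proof}

\appendix
\section{Results from critical point theory}

\noindent\textbf{Deformation.} The following is \cite[Lemma 2.3]{Willem}, applied to $-\Phi$.

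\begin{lemma}\label{l-deform}
Let $E$ be a Banach space, $\Phi\in C^1(E,\R)$, $A\subset E$, $c\in\R$ and $\ve>0$. Assume that $\|\Phi'(u)\|\ge8\ve$ whenever $\operatorname{dist}(u,A)\le2$ and $|\Phi(u)-c|\le2\ve$. Then there is a continuous map $\mathcal D:E\to E$ such that $\Phi\circ\mathcal D\ge\Phi$, $\mathcal D(u)=u$ if $|\Phi(u)-c|>2\ve$, and $\Phi(\mathcal D(u))\ge c+\ve$ for all $u\in A$ with $\Phi(u)\ge c-\ve$.
\end{lemma}

\noindent\textbf{Functions quadratic at infinity.} A smooth function $S$ on a finite-dimensional Euclidean space is called \emph{quadratic at infinity} if $S=Q+g$, where $Q$ is a nondegenerate quadratic form and both $g$ and $\nabla g$ are bounded. Let $S^c:=\{S\le c\}$, and use singular homology with coefficients in $\Z_2$. For large $b$, the space $H_*(S^b,S^{-b})$ is one-dimensional and is concentrated in the degree equal to the index of $Q$. The \emph{minimax value}
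$$
\gamma(S):=\inf\big\{a\in(-b,b):H_*(S^a,S^{-b})\to H_*(S^b,S^{-b})\text{ is nonzero}\big\}
$$
does not depend on the large number $b$. It has the following properties.
\begin{itemize}
\item[(M1)] The number $\gamma(S)$ is a critical value of $S$ and is invariant under linear changes of variables. If $S$ is a Morse function, then $\gamma(S)$ is attained at a critical point whose Morse index equals the index of $Q$.
\item[(M2)] If $S$ and $S'$ have the same quadratic part, then $|\gamma(S)-\gamma(S')|\le\sup|S-S'|$.
\item[(M3)] We have $\gamma(-S)=-\gamma(S)$. If $S(\xi_1,\xi_2)=S_1(\xi_1)+S_2(\xi_2)$, then $\gamma(S)=\gamma(S_1)+\gamma(S_2)$.
\item[(M4)] If $b$ is large and $\gamma(S)<a<b$, then the map $H_*(S^b,S^{-b})\to H_*(S^b,S^a)$ is zero.
\end{itemize}
Properties (M1) and (M2) are standard in Morse theory; see \cite{Chang,Viterbo}. Property (M3) is proved in \cite[Sections 2 and 3]{Viterbo}, and the role of field coefficients in its first identity is explained in \cite{Wei}. Property (M4) follows from the exact sequence of the triple $(S^b,S^a,S^{-b})$.

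\end{document}
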